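# Catenarity without duality: an elementary proof of the Yekutieli–Zhang theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yekutieli and Zhang proved that a normally separated filtered algebra is catenary if its associated graded algebra is noetherian, connected, and has enough normal elements. Their proof uses Auslander dualizing complexes. We prove the theorem, under the same hypotheses, with Hilbert series and noetherian induction and no homological algebra. The main step is a direct proof of Gabber's maximality principle.

## 1. Introduction

Let $k$ be any field. Noetherian means noetherian on both sides, and modules are left modules. An element $z$ of a ring $R$ is *normal* if $zR=Rz$. The spectrum of $R$ is *normally separated* if, for all primes $P\subsetneq Q$, the ideal $Q/P$ contains a nonzero normal element of $R/P$.

Call a graded $k$-algebra *admissible* if it is noetherian, connected graded, and has *enough normal elements*: every graded prime factor ring other than $k$ has a nonzero homogeneous normal element of positive degree. Nonzero graded factor rings of admissible algebras are admissible. Algebra filtrations are ascending and exhaustive, with $F_{-1}=0$. We write $\operatorname{GK}$ for Gelfand–Kirillov dimension, with $\operatorname{GK}0=-\infty$.

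Our goal is the leading theorem of [YZ], its Theorem 0.1, together with the length formula.

**Theorem 1.** *Let $A$ be a filtered $k$-algebra such that $\operatorname{gr}A$ is admissible and $\operatorname{Spec}A$ is normally separated. Then every saturated chain of primes between two primes $P\subseteq Q$ has length $\operatorname{GK}A/P-\operatorname{GK}A/Q$. In particular, $\operatorname{Spec}A$ is catenary.*

Call a module *$d$-pure* if all its nonzero submodules have GK dimension $d$. Theorem 1 rests on the following form of Gabber's maximality principle.

**Theorem 2.** *Let $A$ be a filtered $k$-algebra with $\operatorname{gr}A$ admissible. Let $N$ be a $d$-pure $A$-module having a finitely generated submodule $M$ with $\operatorname{GK}N/M\le d-2$. Then $N$ is finitely generated.*

### Previous proofs

Gabber [Ga] proved catenarity for enveloping algebras of solvable Lie algebras. Goodearl and Lenagan [GL] extended his method to normally separated affine noetherian algebras of finite GK dimension that are Auslander–Gorenstein and Cohen–Macaulay. Yekutieli and Zhang [YZ] removed the Gorenstein hypothesis in the setting above. Their route to the maximality principle uses:

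1. the results of Artin and Zhang on the condition $\chi$ and cohomological dimension [AZ];
2. Van den Bergh's local duality and existence theorems for dualizing complexes [VdB];
3. a proof of the Auslander property, and its transfer from graded to filtered algebras;
4. an analysis of the double-Ext spectral sequence.

They then prove a left–right symmetry of dimension and apply the argument of [GL]. Later treatments, such as [GZ, Theorem 2.4] and both proofs of the main theorem of [GLa], invoke [GL] or [YZ]. I know of no earlier proof of Theorem 1 that avoids duality.

### What is new

The statements are known. What is new is the proof of Theorem 2, which replaces all four ingredients by one noetherian induction (Proposition 5). No left–right symmetry of dimension is needed afterwards. Purity of the characteristic variety [YZ, Theorem 0.4] follows as well.

Deducing catenarity from maximality is Gabber's strategy, as developed in [GL]. Lemmas 3 and 4 are standard in substance (see [KL, Chapter 5] and [Zh]), and we include their proofs. The count in Step 3 of Proposition 5 is modelled on the Krull–Akizuki argument; compare [Ma]. For commutative rings, Theorem 2 is an instance of the coherence of hulls [Ko].

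Apart from definitions and localization at a regular normal element, we use three standard facts.

- A nonzero ideal of a prime noetherian ring contains a regular element (Goldie).
- Every ideal of a noetherian ring contains a product of primes minimal over it.
- If $B$ is connected graded, $t$ is central and homogeneous of positive degree, and $B/tB$ is noetherian, then $B$ is noetherian [ATV, 8.2].

An independent appendix shortens the proof of the lifting theorem for the Auslander property, a key step of [YZ].

## 2. Dimension and multiplicity

Let $R$ be generated by a finite-dimensional subspace $V\ni1$. By definition, $\operatorname{GK}M$ is the supremum, over finite-dimensional $W\subseteq M$, of the growth exponents
$$\limsup_n\ \frac{\log\dim_k V^nW}{\log n}.$$
It does not increase on passing to subquotients, and it is unchanged by twisting with an automorphism of $R$. The dimension of a sum of submodules is the supremum of their dimensions. If an ideal $I$ kills $M$, then $\operatorname{GK}M\le\operatorname{GK}R/I$.

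**Lemma 3.** *If $R$ is also noetherian, $I$ is an ideal, and $X\subseteq Y$ are modules, then $\operatorname{GK}IY/IX\le\operatorname{GK}Y/X$.*

*Proof.* Write $I=UR$ with $\dim_kU<\infty$, and choose $c\ge1$ with $VU\subseteq UV^c$. Every finite-dimensional subspace of $IY$ lies in $UW$ for some finite-dimensional $W\subseteq Y$. Since $V^nUW\subseteq UV^{cn}W$, the image of $V^nUW$ in $IY/IX$ has dimension at most $\dim_kU\cdot\dim_k\bigl((V^{cn}W+X)/X\bigr)$. ∎

Now let $B$ be admissible. **All $B$-modules, submodules and ideals are graded**, including those in the definition of purity. A nonzero normal element of a prime ring is regular. So if $B\ne k$, one of the following holds:

- **(i)** $IJ=0$ for two nonzero ideals $I,J$;
- **(ii)** $B$ has a regular homogeneous normal element $z$ of degree $a>0$.

For a finitely generated module $M$, put $h_M(s)=\sum_n(\dim_kM_n)s^n$. In case (ii), both $M/zM$ and $\ker(z|M)$ are $B/zB$-modules, and
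$$h_{M/zM}-s^a\,h_{\ker(z|M)}=(1-s^a)\,h_M. \tag{1}$$

**Lemma 4.** *There is a product $f_B$ of polynomials of the form $1-s^a$, $a\ge1$, such that $f_Bh_M\in\mathbb Z[s^{\pm1}]$ for every finitely generated $B$-module $M$.*

*Proof.* By noetherian induction, assume the lemma for proper factor rings of $B$. Take $f_k=1$. In case (i), use $h_M=h_{JM}+h_{M/JM}$ and take $f_B=f_{B/I}f_{B/J}$. In case (ii), use (1) and take $f_B=(1-s^a)f_{B/zB}$. ∎

For finitely generated $M\neq0$, the function $\sum_{j\le n}\dim_kM_j$ is therefore eventually a quasi-polynomial. Being nondecreasing, it is asymptotic to $cn^q$ with $c>0$, and $q$ is the order of the pole of $h_M$ at $1$. As $B$ is generated by finitely many elements of positive degree, $q=\operatorname{GK}M$.

In particular, $\operatorname{GK}$ is integer-valued on nonzero modules and is *exact*:
$$\operatorname{GK}Y=\max(\operatorname{GK}X,\operatorname{GK}Y/X)\qquad(X\subseteq Y).$$
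Both assertions pass from finitely generated modules to all modules by taking suprema.

**Multiplicity.** Write $f_B=(1-s)^mg$ with $g(1)>0$. For $q\ge0$ and finitely generated $M$ with $\operatorname{GK}M\le q$, the series $(1-s)^qg\,h_M$ lies in $\mathbb Z[s^{\pm1}]$. Let $e_q(M)$ be its value at $1$. Then $e_q$ is additive on short exact sequences and takes **nonnegative integer** values. It vanishes exactly when $\operatorname{GK}M\le q-1$.

**Regular elements.** In case (ii), suppose that $z$ acts injectively on a module $Y$. Then
$$\operatorname{GK}Y/zY=\operatorname{GK}Y-1\qquad\text{if $Y$ is finitely generated}, \tag{2}$$
$$\operatorname{GK}zY/zX=\operatorname{GK}Y/X\qquad\text{for every }X\subseteq Y. \tag{3}$$
The first formula follows from (1). The second holds because $z:Y/X\to zY/zX$ is a bijection, semilinear for the automorphism $\sigma$ defined by $zb=\sigma(b)z$.

**Hulls.** Let $M$ be a submodule of a $d$-pure module $E$. The *hull of $M$ in $E$* is the largest submodule $N\supseteq M$ with $\operatorname{GK}N/M\le d-2$. By exactness, every nonzero submodule of $E/N$ has dimension at least $d-1$.

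## 3. The maximality principle for graded modules

**Proposition 5.** *Let $B$ be admissible. Let $N$ be a $d$-pure $B$-module having a finitely generated submodule $M$ with $\operatorname{GK}N/M\le d-2$. Then $N$ is finitely generated.*

*Proof.* By noetherian induction, assume the result, for every $d$, over all proper factor rings of $B$. If $d\le1$, then $N=M$. So let $d\ge2$ and $N\ne0$; in particular $B\ne k$.

**Step 1. Reduction to case (ii), with $z$ injective on $N$.**

For a nonzero ideal $I$, put $N_I=\{y\in N: Iy=0\}$. The induction hypothesis, applied to the $B/I$-modules $M\cap N_I\subseteq N_I$, shows that $N_I$ is finitely generated.

The quotient $N/N_I$ is $d$-pure. Indeed, suppose that $N_I\subseteq Y\subseteq N$ and $\operatorname{GK}Y/N_I<d$. Lemma 3 gives $\operatorname{GK}IY<d$, so $IY=0$ and $Y=N_I$. We may therefore replace $N$ by $N/N_I$, and $M$ by its image.

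In case (i), $N/N_I$ is a $B/J$-module, and we are done by induction.

In case (ii), choose $r\ge1$ with $\ker(z^{r+1}|M)=\ker(z^r|M)$, and take $I=Bz^r$. The kernel of $z$ on $N/N_I$ meets the image of $M$ in zero, so it has dimension at most $d-2$. By purity it is zero. Thus we may assume that $z$ is injective on $N$.

**Step 2. We may assume that $N/zN$ is $(d-1)$-pure.**

The localization $E=\bigcup_jz^{-j}N$ is $d$-pure by (3). The hull of $M$ in $E$ contains $N$, so it suffices to prove that this hull is finitely generated. Replace $N$ by it.

Every nonzero submodule of $z^{-1}N/N\subseteq E/N$ now has dimension at least $d-1$. By (3), the same is true of $N/zN$. On the other hand, each finitely generated submodule of $N/zN$ is a quotient of $L/zL$ for some finitely generated $L\subseteq N$. By (2), it has dimension at most $d-1$.

**Step 3. The module $N/zN$ is finitely generated.**

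Put $e=e_{d-2}$ and $C=(M\cap zN)/zM$. The module $C$ is finitely generated, since it lies in $M/zM$. It has dimension at most $d-2$, since it lies in $zN/zM$.

Let $L$ be any finitely generated module with $M\subseteq L\subseteq N$, and put $T=L/M$. Multiplication by $z$ embeds $\ker(z|T)$ in $C$ as a graded vector space, up to a shift. Multiply (1), for $T$, by $(1-s)^{d-2}g$ and set $s=1$. The right side vanishes, so
$$e(T/zT)=e(\ker(z|T))\le e(C).$$
Since $(L+zN)/(M+zN)$ is a quotient of $T/zT$, the integers
$$e\bigl((L+zN)/(M+zN)\bigr)$$
are bounded independently of $L$. Choose $L$ to maximize this integer. By additivity, $e\bigl((L'+zN)/(L+zN)\bigr)=0$ for every finitely generated $L'$ with $L\subseteq L'\subseteq N$. Hence
$$\operatorname{GK}N/(L+zN)\le d-3.$$
The induction hypothesis now applies to the $(d-1)$-pure $B/zB$-module $N/zN$ and the image of $L$ in it.

**Step 4. The module $N$ is finitely generated.**

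Put $Z=\bigcap_jz^jN$ and $Y=Z\cap M$. Since $z$ is injective, $zZ=Z$. Thus $Y/zY\subseteq zZ/zY$, and (3) gives
$$\operatorname{GK}Y/zY\le\operatorname{GK}Z/Y\le d-2.$$
By (2) and purity, $Y=0$. Then $Z$ embeds in $N/M$, and purity gives $Z=0$.

By Step 3 there is an $n_0$ such that $N_n=zN_{n-a}$ for all $n\le n_0$. For these $n$ we get $N_n\subseteq Z=0$. So the grading of $N$ is bounded below. By induction on degree, lifts of finitely many homogeneous generators of $N/zN$ generate $N$. ∎

## 4. Proof of Theorem 2

Let $B=\bigoplus_n(F_nA)t^n\subseteq A[t]$ be the Rees algebra. Since $B/tB=\operatorname{gr}A$, it is noetherian. A graded prime factor of $B$ either is a factor of $\operatorname{gr}A$ or has $t$ as a nonzero central element. Thus $B$ is admissible, and $A=B/(t-1)B$ is finitely generated and noetherian.

For any $A$-module $N$, the space $N[t^{\pm1}]$ is a graded $B$-module. A graded submodule has the form $X=\bigoplus X_nt^n$ with $X_n\subseteq X_{n+1}\subseteq N$. Setting $t=1$ maps it onto the $A$-module $\pi X=\bigcup X_n$, and
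$$\operatorname{GK}_BX=\operatorname{GK}_A\pi X+1. \tag{4}$$
It suffices to check this for finitely generated $X\ne0$. Then $X_n=\sum_i(F_{n-n_i}A)y_i$ for finitely many $y_i$ and $n_i$. For $V=F_bA$ with $b$ large, we have $F_nA\subseteq V^n\subseteq F_{bn}A$. Hence $\operatorname{GK}\pi X$ is the growth exponent of the nondecreasing sequence $\dim_kX_n$, while $\operatorname{GK}X$ is that of its partial sums. This proves (4).

Taking $X=N[t^{\pm1}]$ shows that $\operatorname{GK}$ is integer-valued and exact on $A$-modules too. So hulls make sense over $A$ and have the property stated in Section 2.

Now let $M\subseteq N$ be as in Theorem 2. By (4), $N[t^{\pm1}]$ is $(d+1)$-pure. Let $\widetilde M$ be the $B$-submodule generated by a finite generating set of $M$, and let $\widetilde N$ be its hull in $N[t^{\pm1}]$. By Proposition 5, $\widetilde N$ is finitely generated. It remains to show that $\pi\widetilde N=N$.

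Let $y\in N$. The module $By\cap M[t^{\pm1}]$ is finitely generated, so some power $t^r$ multiplies it into $\widetilde M$. That is, $Bt^ry\cap M[t^{\pm1}]\subseteq\widetilde M$. Hence $(\widetilde M+Bt^ry)/\widetilde M$ embeds in $(N/M)[t^{\pm1}]$, which has dimension at most $d-1$ by (4). Therefore $t^ry\in\widetilde N$, and $y\in\pi\widetilde N$. ∎

## 5. Proof of Theorem 1

**Proposition 6.** *Let $A$ be filtered with $\operatorname{gr}A$ admissible. Let $P$ be a prime, let $x\notin P$ be normal modulo $P$, and let $Q$ be a prime minimal over $P+Ax$. Then $\operatorname{GK}A/Q=\operatorname{GK}A/P-1$.*

*Proof.* Passing to $A/P$ with the quotient filtration, we may assume that $P=0$. Then $x$ is regular. Put $d=\operatorname{GK}A$.

*Upper bound.* Let $B$ be the Rees algebra, and let $x\in F_mA$ with $m\ge1$. The module $B/Bxt^m$ has Hilbert series $(1-s^m)h_B$, hence dimension $d$. It maps onto the submodule of $(A/Q)[t^{\pm1}]$ generated by $1$. So $\operatorname{GK}A/Q\le d-1$ by (4).

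*Lower bound.* If $L$ is a nonzero left ideal, then $LA$ is a sum of homomorphic images of $L$. It contains a regular element, and hence a copy of the module $A$. Thus $A$ is $d$-pure, and so is $A[x^{-1}]=\bigcup_jAx^{-j}$.

Let $N$ be the hull of $A$ in $A[x^{-1}]$. By Theorem 2, $N\subseteq Ax^{-r}$ for some $r\ge0$. The module $H=Ax^{-r-1}/N$ has three properties:

- its nonzero submodules have dimension at least $d-1$, because $N$ is a hull;
- $x^{r+1}H=0$, because $x^{r+1}Ax^{-r-1}=A\subseteq N$;
- $\operatorname{ann}H\subseteq Ax\subseteq Q$, because $H$ maps onto $Ax^{-r-1}/Ax^{-r}\cong A/Ax$.

By the second property, some product $P_1\cdots P_n$ of primes minimal over $Ax$ kills $H$. Choose $n$ as small as possible. By the third property, some $P_j$ lies in $Q$, and so equals $Q$. Put
$$I=P_1\cdots P_{j-1},\qquad Y=P_{j+1}\cdots P_nH,$$
where an empty product means $A$. Then $IQY=0$, while $IY\ne0$ by minimality of $n$. The first property and Lemma 3 give
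$$d-1\le\operatorname{GK}IY=\operatorname{GK}IY/IQY\le\operatorname{GK}Y/QY\le\operatorname{GK}A/Q.\qquad∎$$

*Proof of Theorem 1.* Let $P\subsetneq Q$ be primes. Choose $x\in Q\setminus P$ normal modulo $P$, and a prime $Q'\subseteq Q$ minimal over $P+Ax$. By Proposition 6,
$$\operatorname{GK}A/Q\le\operatorname{GK}A/Q'=\operatorname{GK}A/P-1.$$
In particular, all chains of primes are finite. If no prime lies strictly between $P$ and $Q$, then $Q'=Q$, so the dimension drops by exactly one. Summing along a saturated chain proves the theorem. ∎

When $A$ is prime, taking $P=0$ gives Tauvel's formula $\operatorname{ht}Q+\operatorname{GK}A/Q=\operatorname{GK}A$. We also recover [YZ, Theorem 0.4].

**Corollary 7.** *Let $\operatorname{gr}A$ be admissible, and let $M$ be a finitely generated $d$-pure $A$-module. Then $M$ has a good filtration for which the graded module $\operatorname{gr}M$ is $d$-pure. If $\operatorname{gr}A$ is commutative, every component of the characteristic variety $\operatorname{Supp}(\operatorname{gr}M)$ has dimension $d$.*

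*Proof.* Take $N=M$ in Section 4. The hull $\widetilde N$ is finitely generated, so it is the Rees module of a good filtration of $M$. The argument of Step 2, with $z=t$, shows that $\operatorname{gr}M=\widetilde N/t\widetilde N$ is $d$-pure. In the commutative case its associated primes are annihilators of homogeneous elements, so they all have dimension $d$. ∎

## Appendix. Lifting the Auslander property

Nothing above uses this appendix. It gives a short proof of the following theorem of [YZ] (Theorem 0.8, or 5.1(2)), starting from the same published duality results. An Artin–Rees argument replaces the four lemmas on canonical dimension used there.

**Theorem 8.** *Let $B$ be noetherian and connected graded, and let $z$ be a homogeneous normal element of positive degree. Then $B$ has a graded Auslander balanced dualizing complex if and only if $B/zB$ does.*

Modules here are finitely generated and graded, on either side. Let $K^iM$ be the graded $k$-dual of the local cohomology module $H^i_{B_{>0}}(M)$. We use the following results from [VdB, Theorems 5.1 and 6.3] and [AZ, Section 8].

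- **(a)** If $B$ has a balanced dualizing complex $R$, then $K^iM\cong\operatorname{Ext}^{-i}_B(M,R)$, and this module is finitely generated.
- **(b)** In that case every nonzero graded factor ring has one, and $K^i$ of a module over the factor ring can be computed over either ring.
- **(c)** If $B/zB$ has a balanced dualizing complex, so does $B$.

Let $\mathcal C_i$ be the class of modules all of whose submodules $X$ satisfy $K^jX=0$ for $j>i$. By the long exact sequence, it is closed under subquotients and extensions. It is also closed under shifts and twists by graded automorphisms. The Auslander property says that $K^iM\in\mathcal C_i$ for all $M$ and $i$.

*Proof.* "Only if" follows from (b). Conversely, $B$ has a balanced dualizing complex by (c). The condition "$K^iM\in\mathcal C_i$ for all $i$" holds when $z$ kills $M$, and is preserved by extensions of $M$. Every module has a finite filtration by modules over graded prime factor rings. By (b) we may thus assume that $B$ is prime and $z$ is regular. After factoring out the $z$-power torsion, we may also assume that $z$ is injective on $M$.

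For any such $M$, the long exact sequence of multiplication by $z$ gives, up to shift and twist, an embedding
$$K^jM/(K^jM)z\hookrightarrow K^{j-1}(M/zM). \tag{5}$$
The right side lies in $\mathcal C_{j-1}$. After changing sides, it therefore suffices to prove that $L/zL\in\mathcal C_{i-1}$ implies $L\in\mathcal C_i$.

Under this hypothesis every $L/z^nL$ lies in $\mathcal C_{i-1}$. Let $X\subseteq L$. The ascending chain of submodules $\{y\in L:z^ny\in X\}$ stabilizes, say at $n=c$. Hence $X\cap z^{c+m}L\subseteq z^mX$, and so $X/z^mX\in\mathcal C_{i-1}$ for all $m$.

Choose $m$ such that $z$ is injective on $X'=z^mX$, and let $j>i$. Then $K^{j-1}(X'/zX')=0$, so $K^jX'=0$ by (5) and the graded Nakayama lemma. Also $K^j(X/X')=0$. Hence $K^jX=0$. ∎

The filtered existence theorem [YZ, Theorem 0.7] follows by the usual dehomogenization. Suppose that $\operatorname{gr}A$ is noetherian and connected, with a graded Auslander balanced dualizing complex. By Theorem 8, the Rees algebra has one too. Setting $t=1$ gives, up to shift, a rigid dualizing complex over $A$ [VdB, Theorem 8.6]. The functor $\pi X=X/(t-1)X$ is exact on graded modules, and it commutes with Ext, as free resolutions show. Every finitely generated $A$-module is some $\pi X$, and each of its submodules is $\pi X'$ for a graded $X'\subseteq X$. So the Auslander property descends to $A$.
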